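\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathsf R}
\newcommand{\C}{\mathsf C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\bounce}{\operatorname{bounce}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Swapping Area and Dinv:\\
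A Sign-Free Bijection Behind the $q,t$-Catalan Symmetry,\\
and a Logarithmic-Memory Involution on Dyck Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q,t$-Catalan polynomial counts Dyck paths by area and dinv, and it is
symmetric in $q$ and $t$. Baek, Hwang, La and Yang showed that a single rank
sort cannot exchange the two statistics. Bijective proofs of the symmetry have
since been found, by following walks through large signed sets.

We give a bijection that uses no signed objects and runs in polynomial time. It
exchanges area and dinv on configurations of short and long particles, and it
extends the transposition of finite subsets of $\N^2$. When each long particle
receives weight $-1$, the $q$-binomial theorem turns the generating function of
these configurations into the $q,t$-Catalan polynomial. This gives a short
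elementary proof of the symmetry in which the $q$-binomial theorem is the only
cancellation.

On Dyck paths themselves, we construct an area--dinv involution that needs
$O(\log n)$ bits of memory and a read-only table depending only on the
semilength $n$. Without the table it lies in uniform $\mathrm{NC}^2$. A direct
bijection on Dyck paths, using neither signs nor counting, remains open.
\end{abstract}

\section{Introduction}

\paragraph{The cost of a bijection.}
Let $\D_n$ be the set of Dyck paths of semilength $n$. We describe a path $\pi$
either by its word in the steps $U,D$ or by the sequence $(h_1,\ldots,h_n)$ of
heights at which its up-steps start. Put
\[
 \area(\pi)=\sum_i h_i,\qquad
 \dinv(\pi)=|\{i<j:h_i-h_j\in\{0,1\}\}|,\qquad
 C_n(q,t)=\sum_{\pi\in\D_n}q^{\dinv(\pi)}t^{\area(\pi)}.
\]
The identity $C_n(q,t)=C_n(t,q)$ was first proved with Macdonald
polynomials~\cite{GH96,GH02}. Baek, Hwang, La and Yang~\cite{BHLYa} asked which
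computational resources a bijection for it must use. They introduced the
weighted-rank polyregular maps, a subclass of deterministic logspace containing
Haglund's zeta map, and proved that no such map exchanges area and dinv.

Two kinds of bijection are now known. Hawkes~\cite{Haw26a} and Baek, Hwang, La
and Yang~\cite{BHLYb} prove the symmetry by the Garsia--Milne involution
principle. The resulting walks can be long: one example with $n=5$ takes
$1{,}788$ steps~\cite{BHLYb}. Gurung, Lee, Li and Loehr~\cite{GLLL} obtain from
chain decompositions an involution computable in polynomial time. Two questions
remain. Is there a sign-free mechanism behind the symmetry? And how far below
polynomial time can a bijection on Dyck paths go?

\paragraph{Main results.}
We address the first question in a larger model. A \emph{particle} has a
\emph{level} $h\in\N=\{0,1,\ldots\}$ and a \emph{rigging} $r\in\N$, and it is
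either \emph{short} or \emph{long}. A short particle occupies the interval
$[h,h+1]$ and a long one occupies $[h-1,h+1]$. A \emph{configuration} is a
finite multiset $x$ of particles. Let $\area(x)$ be the sum of its levels. For
an integer $a$, called the \emph{offset}, let
\[
 \dinv_a(x)=\sum\text{riggings}
 +\sum_{\text{pairs}}\text{length of overlap}
 +a\cdot|\{\text{long particles on level }0\}|.
\]

\begin{theorem}[A sign-free area--dinv bijection]\label{thm:direct}
For $a\in\{0,1\}$ there is an explicit bijection $\Phi$ of the set of
configurations that preserves the numbers of short and of long particles and
satisfies
\[
 \area(\Phi(x))=\dinv_a(x),\qquad \dinv_a(\Phi(x))=\area(x).
\]
On a configuration $x$ with $n$ particles, $\Phi$ and $\Phi^{-1}$ run in time
polynomial in $n+\area(x)+\dinv_a(x)$.
\end{theorem}

The construction uses no signed objects, no counting and no previously known
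symmetry. Its connection with Dyck paths is the identity
\begin{equation}\label{eq:special}
 C_n(q,t)=\sum_{x\text{ with }n\text{ particles}}
 (-1)^{|\{\text{long particles of }x\}|}\,q^{\dinv_1(x)}t^{\area(x)},
\end{equation}
which is the $q$-binomial theorem applied once on each level. Let
$\operatorname{ret}(\pi)$ be the number of indices $i$ with $h_i=0$.

\begin{corollary}[The Catalan and square symmetries]\label{cor:sym}
For $n\ge1$, both $C_n(q,t)$ and
\[
 \sum_{\pi\in\D_n}\frac{1-q^n}{1-q^{\operatorname{ret}(\pi)}}\,
 q^{\dinv(\pi)}t^{\area(\pi)}
\]
are symmetric in $q$ and $t$.
\end{corollary}

Our second theorem concerns Dyck paths themselves, given as words in $U,D$.

\begin{theorem}[An involution with logarithmic memory]\label{thm:memory}
There are involutions $\Theta_n$ of $\D_n$ exchanging area and dinv, and tables
$T_n$ of size $n^{O(1)}$, with the following properties.
\begin{enumerate}[label=(\roman*)]
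\item One deterministic algorithm computes $\Theta_n$ in space $O(\log n)$,
given read-only access to $T_n$. Its conjugate $\zeta\Theta_n\zeta^{-1}$ by the
zeta map, which exchanges area and bounce, needs only two sequential passes.
\item The tables, and hence the maps $\Theta_n$, are computable in
logspace-uniform $\mathrm{NC}^2$. In particular, $\Theta_n$ is computable in
space $O(\log^2n)$ without a table.
\end{enumerate}
\end{theorem}

Neither theorem gives a direct bijection on Dyck paths. The map $\Phi$ acts on
configurations, and we have not made it compatible with the cancellation
in~\eqref{eq:special}. The map $\Theta_n$ acts on Dyck paths, but it relies on
exact counts and on Corollary~\ref{cor:sym}.

\paragraph{Proof idea for the sign-free bijection.}
Suppose all particles are short. Place those of level $h$, with riggings
$r_1\le r_2\le\cdots$, at the points $(r_i+i-1,h)$. The result is a finite
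subset of $\N^2$ whose coordinate sums are dinv and area, so transposition
exchanges them. To transpose a set given by rows, one peels off its columns.

We do the same in the presence of long particles. Removing a row leaves a
horizontal offset on the remaining long particles. Removing a column should
leave a vertical one, and we describe such offsets by a small automaton that
reads the rows from the bottom up. Removing a row and then a column leads to
the same sets as removing them in the opposite order, up to two local
corrections. A column can therefore be extracted one row at a time.

\paragraph{Relation to previous work.}
We claim no novelty for the numerical symmetries in Corollary~\ref{cor:sym},
nor for the series identity behind Theorem~\ref{thm:direct}, which one expects
from Macdonald theory. The new results are the bijections and their resource
bounds. Section~\ref{sec:related} identifies the techniques we borrow.

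\paragraph{Outline.}
Section~\ref{sec:config} relates configurations to Dyck paths.
Section~\ref{sec:offsets} introduces vertical offsets.
Section~\ref{sec:column} extracts a column and proves
Theorem~\ref{thm:direct}. Section~\ref{sec:memory} proves
Theorem~\ref{thm:memory}, and Section~\ref{sec:related} discusses earlier work
and open problems.

\section{Configurations, rows and Dyck paths}\label{sec:config}

A \emph{row} is a pair $\rho=(\lambda,\mu)$ of finite multisets in $\N$, the
riggings of the short and of the long particles on one level. Its \emph{size}
$\alpha$ is its number of particles, and $\gamma$ denotes its number of long
particles. With offset $a$, its weight is
\begin{equation}\label{eq:rowweight}
 z^\alpha s^\gamma\,
 q^{\sum\lambda+\sum\mu+\binom\alpha2+\binom\gamma2+a\gamma}.
\end{equation}
A configuration is a sequence $(\rho_0,\rho_1,\ldots)$ of rows, almost all
empty. Its \emph{tail} is $(\rho_1,\rho_2,\ldots)$.

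Let $\cF$ be the set of configurations. Write $F_a$ for this set when a
configuration with $n$ particles, $\ell$ of them long, has weight
$z^ns^\ell q^{\dinv_a}t^{\area}$. The overlaps within level $j$ have total
length $\binom{\alpha_j}2+\binom{\gamma_j}2$. Those between levels $j-1$ and
$j$ have total length $\alpha_{j-1}\gamma_j$, and there are no others. The
weight is therefore the product over $j$ of $t^{j\alpha_j}$ and the weight of
$\rho_j$ with offset $\alpha_{j-1}$, where $\alpha_{-1}=a$.

\begin{proof}[Proof of \eqref{eq:special} and of Corollary~\ref{cor:sym},
assuming Theorem~\ref{thm:direct}]
Write $(u;q)_m=\prod_{i=0}^{m-1}(1-uq^i)$. By the $q$-binomial theorem, the
rows of size $\alpha$ and offset $a$ have total weight
\[
 z^\alpha q^{\binom\alpha2}\sum_{\gamma=0}^{\alpha}
 \frac{s^\gamma q^{\binom\gamma2+a\gamma}}
 {(q;q)_\gamma(q;q)_{\alpha-\gamma}}
 =z^\alpha q^{\binom\alpha2}\frac{(-sq^a;q)_\alpha}{(q;q)_\alpha}.
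\]
At $s=-1$ the last fraction equals $\qbin{a+\alpha-1}{\alpha}$ if $a\ge1$, and
it vanishes if $a=0<\alpha$. Hence the right side of~\eqref{eq:special} is
\[
 \sum_{(\alpha_0,\ldots,\alpha_k)}
 t^{\sum_j j\alpha_j}\,q^{\sum_j\binom{\alpha_j}2}
 \prod_{j=1}^k\qbin{\alpha_{j-1}+\alpha_j-1}{\alpha_j},
\]
summed over compositions of $n$. The term of a composition is the total weight
of the Dyck paths with $\alpha_j$ up-steps starting at height $j$ for every
$j$; see~\cite[Chapter~3]{Hag08} or~\cite[Lemma~2.2]{BHLYb}. This
proves~\eqref{eq:special}, and Theorem~\ref{thm:direct} with $a=1$ gives the
symmetry of $C_n$.

For the second series take $a=0$ and differentiate at $s=-1$. Each maximal run
of nonempty rows contributes a factor $1+s$, so only configurations with one
run survive. If its lowest row has size $\alpha$, the fraction for that row has
derivative $1/(1-q^\alpha)$. The choice of the starting level gives
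$1/(1-t^n)$. Multiplying by $(1-q^n)(1-t^n)$ yields the stated series.
\end{proof}

\paragraph{Weighted sets.}
We write $X\simeq Y$ for an explicit weight-preserving bijection and $X+Y$ for
a disjoint union. A monomial in front of a set multiplies all its weights, and
$X(tz)$ is $X$ with $z$ replaced by $tz$ in every weight.

Let $\R_a[i,k]$ be the set of rows whose short riggings are at least $i$ and
whose long riggings are at least $k$, with weight~\eqref{eq:rowweight}. Let
$\C_a[i,k]$ be the same set with $t$ in place of $q$. We call its elements
\emph{columns}. In any product, \emph{$\alpha$ is the size of the row that is
displayed and $\beta$ is the size of the column that is displayed}. For
example, separating the first row from the tail gives
$F_a=\R_a[0,0]\,F_\alpha(tz)$.

\begin{lemma}[Row moves]\label{lem:moves}
There are bijections
\begin{align}
 \R_{a+1}[i,k]&\simeq\R_a[i,k+1],\tag{R1}\\
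 \R_a[i,k](qz)=q^\alpha\R_a[i,k]&\simeq\R_a[i+1,k+1],\tag{R2}\\
 \{\rho\in\R_a[i,k]:i\in\lambda\}&\simeq zq^i\,\R_a[i+1,k+1],\tag{R3}\\
 \{\rho\in\R_a[i,k]:k\in\mu\}&\simeq szq^{a+k}\,\R_a[i+1,k+2].\tag{R4}
\end{align}
The first two preserve the size and the last two lower it by one. The same
holds for columns, with $t$ in place of $q$.
\end{lemma}

\begin{proof}
For (R1), add $1$ to each long rigging. For (R2), add $1$ to every rigging. For
(R3), delete a short particle of rigging $i$ and add $1$ to every remaining
rigging. For (R4), delete a long particle of rigging $k$, then add $1$ to each
short rigging and $2$ to each long one. The weights agree because
$\binom{m+1}2=\binom m2+m$.
\end{proof}

\paragraph{The induction.}
The \emph{degree} of an object is the sum of the exponents of $z$ and $t$ in
its weight. In the sets to which we apply induction, these exponents are
nonnegative, and an object whose weight does not involve $z$ is empty and has
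weight $1$. Consequently, if $(\rho,y)\in\R_a[i,k]\,Y(tz)$ has degree $d\ge1$,
then $y$ has degree less than $d$ in $Y$. A bijection known in degrees less
than $d$ may thus be applied to $y$. We use this observation for all recursive
definitions below.

\section{Vertical offsets}\label{sec:offsets}

A row is \emph{admissible} if $0\notin\mu$. An admissible row has
\emph{type S} if $0\in\lambda$, \emph{type L} if $0\notin\lambda$ and
$1\in\mu$, and \emph{type O} otherwise. The admissible rows form $\R_a[0,1]$,
and those of type O form $\R_a[1,2]$.

\begin{definition}[The offset automaton]\label{def:auto}
We define sets of configurations $\cP_b$ for $b\ge0$ and $\cM_b$ for $b\ge1$.
Each contains the empty configuration. A nonempty configuration belongs to one
of these sets when its first row is admissible and its tail lies in the set
given by the following table.
\[
\begin{array}{c|ccc}
 \text{type of the first row}&\text{S}&\text{L}&\text{O}\\\hline
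 \cP_0&\cF&\cF&\cF\\
 \cM_b\ (b\ge1)&\cM_b&\cP_{b-1}&\cP_{b-1}\\
 \cP_b\ (b\ge1)&\cM_b&\cM_b&\cP_{b-1}
\end{array}
\]
Write $P_{a,b}$ and $M_{a,b}$ for $\cP_b$ and $\cM_b$ with the weights of
$F_a$. Split $M_{a,b}=K_{a,b}+N_{a,b}$, where $K_{a,b}$ consists of the
configurations whose first row has type S.
\end{definition}

For example, a single long particle of rigging $0$ lies in $\cP_b$ exactly when
its level exceeds $b$. By the table and induction on the number of rows,
\[
 \cF\supseteq\cP_0\supseteq\cM_1\supseteq\cP_1\supseteq\cM_2\supseteq\cdots.
\]
The table, together with (R1) and (R3), also gives, for $b\ge1$,
\begin{align}
 P_{a,0}&=\R_a[0,1]\,F_\alpha(tz)\simeq F_{a+1},\label{eq:P0}\\
 N_{a,b}&=\R_a[1,1]\,P_{\alpha,b-1}(tz),\label{eq:N}\\
 K_{a,b}&\simeq z\,\R_a[1,2]\,M_{\alpha+1,b}(tz).\label{eq:K}
\end{align}

The next two lemmas split $P_{a,b}$ in two ways, by removing a long particle at
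the horizontal or at the vertical boundary.

\begin{lemma}[Horizontal splitting]\label{lem:H}
For $b\ge1$,
\begin{equation}
 P_{a,b}\simeq M_{a+1,b}+sq^{a+1}K_{a+1,b}.\tag{H}
\end{equation}
\end{lemma}

\begin{proof}
Suppose the first row has no long rigging equal to $1$. Then it has type S or
O, for which $\cP_b$ and $\cM_b$ impose the same condition on the tail.
Subtracting $1$ from its long riggings identifies these configurations with
$M_{a+1,b}$. In the remaining configurations the first row has type S or L, so
the tail lies in $\cM_b$. By (R4), (R1) and~\eqref{eq:K} they form
\[
 szq^{a+1}\R_a[1,3]\,M_{\alpha+1,b}(tz)\simeq sq^{a+1}K_{a+1,b}.\qedhere
\]
\end{proof}

For $b\ge0$ put $\Delta_{a,b}=P_{a,b}\setminus M_{a,b+1}$, and let
$\Delta_{a,-1}$ be empty. Put $\Gamma_{a,0}=F_a\setminus P_{a,0}$, and
$\Gamma_{a,b}=M_{a,b}\setminus P_{a,b}$ for $b\ge1$. The configurations in
$\Gamma_{a,0}$ are those whose first row contains a long rigging $0$. By (R4),
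(R1), \eqref{eq:P0} and~\eqref{eq:N},
\begin{equation}\label{eq:G0}
 \Gamma_{a,0}\simeq szq^a\,\R_a[1,2]\,F_{\alpha+1}(tz)
 \simeq szq^aN_{a+1,1}.
\end{equation}

\begin{lemma}[Vertical splitting]\label{lem:V}
For $b\ge0$ we have $\Delta_{a,b}\simeq st^{b+1}K_{a,b+1}$. Hence
\begin{equation}
 P_{a,b}\simeq M_{a,b+1}+st^{b+1}K_{a,b+1}.\tag{V}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $b$, and for fixed $b$ on the degree. Both sides are empty
in degree $0$.

\vspace{0.5em}
\noindent\emph{An auxiliary bijection.}
We first show that
\begin{equation}\label{eq:aux}
 \Gamma_{a,b}+q^a\Delta_{a,b-1}\simeq szq^at^b\,N_{a+1,b+1}.
\end{equation}
For $b=0$ this is~\eqref{eq:G0}. Let $b\ge1$. By the table, a configuration
lies in $\Gamma_{a,b}$ exactly when its first row has type L and its tail lies
in $\cP_{b-1}\setminus\cM_b$. Applying (R4), the lemma for $b-1$, and (R2)
gives
\[
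 \Gamma_{a,b}\simeq szq^{a+1}\R_a[2,3]\,\Delta_{\alpha+1,b-1}(tz)
 \simeq szq^at^b\,\R_a[1,2]\,sq^{\alpha+1}K_{\alpha+1,b}(tz).
\]
The lemma for $b-1$ and~\eqref{eq:K} give
\[
 q^a\Delta_{a,b-1}\simeq szq^at^b\,\R_a[1,2]\,M_{\alpha+1,b}(tz).
\]
By (H), the two right sides together form
$szq^at^b\,\R_a[1,2]\,P_{\alpha,b}(tz)$. Now (R1) and~\eqref{eq:N}
yield~\eqref{eq:aux}.

\vspace{0.5em}
\noindent\emph{Decomposing $\Delta_{a,b}$.}
Compare the lines of the table for $\cP_b$ and $\cM_{b+1}$. A configuration
with an admissible first row of size $\alpha$ lies in $\Delta_{a,b}$ exactly
when its tail lies in
\[
 \Gamma_{\alpha,b}+\Delta_{\alpha,b}\ \ (\text{type S}),\qquad
 \Gamma_{\alpha,b}\ \ (\text{type L}),\qquad
 \Gamma_{\alpha,b}+\Delta_{\alpha,b-1}\ \ (\text{type O}).
\]
Collect the three occurrences of $\Gamma_{\alpha,b}$. Apply (R3) to the
remaining rows of type S and the inverse of (R2) to those of type O. This gives
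\[
 \Delta_{a,b}\simeq z\,\R_a[1,2]\,\Delta_{\alpha+1,b}(tz)
 +\R_a[0,1]\,\bigl(\Gamma_{\alpha,b}+q^\alpha\Delta_{\alpha,b-1}\bigr)(tz).
\]
By induction on the degree, the first summand is in bijection with
\[
 szt^{b+1}\R_a[1,2]\,K_{\alpha+1,b+1}(tz).
\]
By~\eqref{eq:aux} and (R2), the second is in bijection with
\[
 szt^{b+1}\R_a[1,2]\,N_{\alpha+1,b+1}(tz),
\]
where the extra factor $t$ comes from substituting $tz$ for the $z$
in~\eqref{eq:aux}. Since $K+N=M$, equation~\eqref{eq:K} identifies their union
with $st^{b+1}K_{a,b+1}$.
\end{proof}

On any given object, this bijection and its inverse each make at most one
recursive call. The following sets, which treat the two offsets alike, will
occur after both a row and a column have been removed:
\[
 Q_{a,0}=F_a,\qquad Q_{a,b}=M_{a,b}+sq^at^bK_{a,b}\quad(b\ge1).
\]

\begin{lemma}[Removing a row]\label{lem:row}
For $b\ge0$ we have $P_{a,b}\simeq\R_{a+1}[0,0]\,Q_{\alpha,b}(tz)$.
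\end{lemma}

\begin{proof}
For $b=0$ use~\eqref{eq:P0} and (R1). For $b\ge1$ the table gives
\[
 P_{a,b}=\R_a[0,1]\,M_{\alpha,b}(tz)+\R_a[1,2]\,\Delta_{\alpha,b-1}(tz).
\]
By Lemma~\ref{lem:V} and (R2), the second summand is in bijection with
$\R_a[0,1]\,sq^\alpha t^bK_{\alpha,b}(tz)$. Finish with (R1).
\end{proof}

\section{Removing a column and the sign-free bijection}\label{sec:column}

The next proposition transposes \eqref{eq:N}, \eqref{eq:K} and
Lemma~\ref{lem:row}. The roles of $q$ and $t$ are exchanged, and so are those
of the two offsets.

\begin{proposition}[Removing a column]\label{prop:col}
For $a\ge0$ and $b\ge1$,
\begin{align}
 N_{a,b}&\simeq\C_b[1,1]\,P_{a-1,\beta}(qz),\label{eq:CN}\\
 K_{a,b}&\simeq z\,\C_b[1,2]\,M_{a,\beta+1}(qz),\label{eq:CK}\\
 P_{a,b-1}&\simeq\C_b[0,0]\,Q_{a,\beta}(qz).\label{eq:CP}
\end{align}
\end{proposition}

\begin{proof}
We construct the three bijections together, for all $a$ and $b$, by induction
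on the degree $d$. In degree $0$ there is at most the empty object on each
side. Let $d\ge1$.

\vspace{0.5em}
\noindent\emph{Construction of \eqref{eq:CN}.}
Apply~\eqref{eq:CP} to the tail in~\eqref{eq:N}, and then (R2) to the column:
\[
 N_{a,b}\simeq\R_a[1,1]\,\C_b[1,1]\,Q_{\alpha,\beta}(qtz).
\]
Lemma~\ref{lem:row} and (R2) give
$P_{a-1,\beta}(qz)\simeq\R_a[1,1]\,Q_{\alpha,\beta}(qtz)$. Together these
yield~\eqref{eq:CN}.

\vspace{0.5em}
\noindent\emph{Construction of \eqref{eq:CK}.}
We identify both sides with subsets of $z\Omega$, where
\[
 \Omega=\R_a[1,2]\,\C_b[1,2]\,P_{\alpha,\beta}(qtz).
\]
Write an element of $\Omega$ as $(\rho,\sigma,y)$. Let $A\subseteq\Omega$
consist of the triples in which the column $\sigma$ has a short rigging $1$ and
$y$ lies in the second summand of (H). Let $B\subseteq\Omega$ consist of those
in which the row $\rho$ has a short rigging $1$ and $y\in\Delta_{\alpha,\beta}$.

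For the left side, use~\eqref{eq:K} and apply \eqref{eq:CN} or~\eqref{eq:CK} to
the tail in $M_{\alpha+1,b}$. By (R3), this produces a column in $\C_b[0,1]$
and a remainder. The remainder lies in $M_{\alpha+1,\beta}$ if the column has a
short rigging $0$, and in $P_{\alpha,\beta}$ otherwise. The substitution
$z\mapsto tz$ raises all riggings of the column by one, by (R2). Embedding
$M_{\alpha+1,\beta}$ in $P_{\alpha,\beta}$ by (H), we obtain
\[
 K_{a,b}\simeq z\,(\Omega\setminus A).
\]
For the right side, an element of $M_{a,\beta+1}$ is a row in $\R_a[0,1]$ and a
tail. The tail lies in $M_{\alpha,\beta+1}$ if the row has a short rigging $0$,
and in $P_{\alpha,\beta}$ otherwise. The substitution $z\mapsto qz$ raises all
riggings of the row by one. Therefore
\[
 z\,\C_b[1,2]\,M_{a,\beta+1}(qz)\simeq z\,(\Omega\setminus B).
\]

It remains to match $\Omega\setminus A$ with $\Omega\setminus B$. Apply (R3) to
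the column of an element of $A$, and (R3) to the row of an element of $B$.
Lemmas~\ref{lem:H} and~\ref{lem:V} then give
\begin{align*}
 A&\simeq\R_a[1,2]\cdot zt\,\C_b[2,3]\cdot
 sq^{\alpha+1}K_{\alpha+1,\beta+1}(qtz),\\
 B&\simeq zq\,\R_a[2,3]\cdot\C_b[1,2]\cdot
 st^{\beta+1}K_{\alpha+1,\beta+1}(qtz).
\end{align*}
By (R2), both are in bijection with
$szqt\,\R_a[2,3]\,\C_b[2,3]\,K_{\alpha+1,\beta+1}(qtz)$. We obtain a
weight-preserving bijection $\psi\colon B\to A$ that removes one short particle
from the row and adds one to the column.

Starting from an element of $\Omega\setminus A$, apply $\psi$ as long as the
current element lies in $B$. The row shrinks at each step, so the process stops
in $\Omega\setminus B$ after at most $\alpha$ steps. It is undone by applying
$\psi^{-1}$ as long as the current element lies in $A$, which stops because the
column shrinks. This proves~\eqref{eq:CK}.

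\vspace{0.5em}
\noindent\emph{Construction of \eqref{eq:CP}.}
By (V),
\[
 P_{a,b-1}\simeq N_{a,b}+(1+st^b)K_{a,b}.
\]
A column in $\C_b[0,0]\setminus\C_b[1,1]$ either has a long rigging $0$, or has
no long rigging $0$ and has a short rigging $0$. By (R4) and (R3), these
columns form $(st^b+1)z\,\C_b[1,2]$, with the size lowered by one. Hence
\eqref{eq:CN} and~\eqref{eq:CK}, now known through degree $d$, give
\[
 P_{a,b-1}\simeq\C_b[1,1]\,P_{a-1,\beta}(qz)
 +\bigl(\C_b[0,0]\setminus\C_b[1,1]\bigr)\,M_{a,\beta}(qz).
\]
The empty column contributes $P_{a-1,0}\simeq F_a=Q_{a,0}$. For nonempty
columns, (H) splits $P_{a-1,\beta}$ into $M_{a,\beta}$ and $sq^aK_{a,\beta}$,
and (R2) gives $\C_b[1,1]\simeq t^\beta\C_b[0,0]$. Their contribution is thus
\[
 \C_b[0,0]\,\bigl(M_{a,\beta}+sq^at^\beta K_{a,\beta}\bigr)(qz).
\]
This is~\eqref{eq:CP}.
\end{proof}

The sets with horizontal offset zero are closed under removal of a column.

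\begin{corollary}[The transposed recursion]\label{cor:rec}
For $b\ge0$ we have $Q_{0,b}\simeq\C_b[0,0]\,Q_{0,\beta}(qz)$. Moreover,
$Q_{0,0}=F_0$ and $Q_{0,1}\simeq F_1$.
\end{corollary}

\begin{proof}
For $b\ge1$, (V) says that $Q_{0,b}\simeq P_{0,b-1}$. The recursion then
follows from~\eqref{eq:CP}, and $Q_{0,1}\simeq F_1$ follows
from~\eqref{eq:P0}. For $b=0$, equations \eqref{eq:G0}, \eqref{eq:CP}
and~\eqref{eq:CN} give
\[
 F_0\simeq P_{0,0}+szN_{1,1}
 \simeq\C_1[0,0]\,Q_{0,\beta}(qz)+sz\,\C_1[1,1]\,Q_{0,\beta+1}(qz).
\]
By (R1) and (R4), the two sets of columns on the right are the elements of
$\C_0[0,0]$ without and with a long rigging $0$. In the second case the
restored column has size $\beta+1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Start with $F_a\simeq Q_{0,a}$ and apply Corollary~\ref{cor:rec} $k$ times. We
obtain columns $\sigma_0,\ldots,\sigma_{k-1}$ of sizes
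$\beta_0,\ldots,\beta_{k-1}$ and a remainder in $Q_{0,\beta_{k-1}}(q^kz)$. The
column $\sigma_j$ has offset $\beta_{j-1}$, with $\beta_{-1}=a$, and carries
the extra weight $q^{j\beta_j}$.

Restrict this bijection to objects in which the exponent of $q$ is less than
$k$. The remainder is then empty, and all later columns are empty too. Define
$\Phi(x)=(\sigma_0,\sigma_1,\ldots)$, reading the columns as rows. The product
of the weights of the columns is the weight of $\Phi(x)$ in $F_a$ with $q$ and
$t$ interchanged. This proves that $\Phi$ is a bijection with the stated
properties.

For the running time, let $L=n+\area(x)+\dinv_a(x)$. All weights and prefactors
that occur have nonnegative exponents. The offset $-1$ occurs only in sets
$P_{-1,b}$, where the long riggings of the first row are positive. Hence every
intermediate object has size polynomial in $L$. The moves of
Lemma~\ref{lem:moves}, the bijection (H), and membership in $\cP_b$ and $\cM_b$
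are computable in polynomial time.

The bijection of Lemma~\ref{lem:V} makes at most one recursive call, on an
object of smaller degree, so it also takes polynomial time. Each of
\eqref{eq:CN} and~\eqref{eq:CK} recursively removes one column from the tail,
and it calls Lemma~\ref{lem:V} or its inverse $O(n)$ times. Removing a column
therefore takes polynomial time, and at most $L+1$ columns are removed. The
same bounds hold when every step is reversed.
\end{proof}

\begin{example}[Three particles]
Take $a=1$. Let $x$ have short particles of riggings $0$ and $1$ on level $0$,
and a long particle of rigging $0$ on level $1$. Then $\area(x)=1$ and
$\dinv_1(x)=4$. The configuration lies in $\Delta_{0,0}$, and
Lemma~\ref{lem:V} sends it to $st$ times a single row with short riggings
$0,0,1$. The first column is one long particle of rigging $0$, and the
remainder is a row with short riggings $0,1$. The next three columns are a
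short particle of rigging $0$, the empty column, and a short particle of
rigging $0$. Thus $\Phi(x)$ has a long particle on level $0$ and short
particles on levels $1$ and $3$. It has area $4$ and dinv $1$.
\end{example}

\begin{remark}[Transposition]
Without long particles, the sets $\Delta$, $\Gamma$, $A$ and $B$ are empty.
Proposition~\ref{prop:col} then removes the points with first coordinate $0$
from the subset of $\N^2$ described in the introduction, and $\Phi$ is
transposition. We do not claim that $\Phi$ is always an involution. One obtains
an involution by using $\Phi$ when area exceeds dinv, $\Phi^{-1}$ when dinv
exceeds area, and the identity otherwise.
\end{remark}

\section{An involution on Dyck paths with logarithmic memory}\label{sec:memory}

The rank of a Dyck path within its class can have a linear number of bits, so a
logarithmic-space algorithm cannot store it. We replace the rank by a binary
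code that is written in one pass and decoded in another.

\subsection{Two-pass bijections from equal counts}

For $\nu\in\N$, let $\Code(\nu)$ be the set of binary words $w$ such that
$2^{|w|}$ occurs in the binary expansion of $\nu$. It has exactly $\nu$
elements.

\begin{lemma}[Suffix codes]\label{lem:code}
Suppose $\nu=\sum_{e\in E}2^{i_e}$ for a finite set $E$. There are binary words
$\kappa_e$ such that $(e,w)\mapsto w\kappa_e$ is a bijection from
$\{(e,w):e\in E,\ w\in\{0,1\}^{i_e}\}$ onto $\Code(\nu)$.
\end{lemma}

\begin{proof}
Call an integer interval \emph{dyadic} if it has the form $[m2^i,(m+1)2^i)$.
Cut $[0,\nu)$ into consecutive intervals $I_e$ of lengths $2^{i_e}$, longest
first. Each is dyadic, since its length divides all earlier lengths. Cut
$[0,\nu)$ in the same way into intervals $J_i$ whose lengths $2^i$ are the
terms of the binary expansion of $\nu$. The $J_i$ are the maximal dyadic
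intervals in $[0,\nu)$, so each $I_e$ lies in one of them.

Represent an element of $J_i$ by its $i$ lowest binary digits, least
significant first. This identifies $[0,\nu)$ with $\Code(\nu)$. An interval
$I_e\subseteq J_i$ becomes the set of words of length $i$ with a fixed suffix
of length $i-i_e$. Take this suffix as $\kappa_e$.
\end{proof}

A \emph{layered automaton} of length $m$ has a finite state set
$V=V_0\sqcup\cdots\sqcup V_m$, a single state in $V_0$, and partial
deterministic transitions $V_{k-1}\times\{U,D\}\to V_k$. Let $L(v)$ be the set
of words leading to $v$, and put $\nu(v)=|L(v)|$.

\begin{proposition}[Two passes suffice]\label{prop:passes}
Let $\tau$ be an involution of a set $V'\subseteq V_m$ with
$\nu(\tau v)=\nu(v)$ for all $v\in V'$. There is an involution $\Psi$ of
$\bigcup_{v\in V'}L(v)$ that sends $L(v)$ onto $L(\tau v)$ and is computed in
two passes. The first reads the input from left to right and writes at most $m$
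bits. The second reads these bits, and writes the output, from right to left.
Both use $O(\log(m|V|))$ bits of memory and a table of size $(m|V|)^{O(1)}$.
\end{proposition}

\begin{proof}
For $v\notin V_0$, let $E(v)$ be the set of triples $(u,c,i)$ such that the
letter $c$ leads from $u$ to $v$ and $2^i$ occurs in the binary expansion of
$\nu(u)$. Then $\nu(v)=\sum_{(u,c,i)\in E(v)}2^i$. Lemma~\ref{lem:code}
supplies words $\kappa(u,c,i)$. Define $f$ by
\[
 f(\varepsilon)=\varepsilon,\qquad
 f(yc)=f(y)\,\kappa(u,c,|f(y)|)\quad\text{for }y\in L(u).
\]
By induction on the layer, $f$ restricts to a bijection
$f_v\colon L(v)\to\Code(\nu(v))$. Put $\Psi=f_{\tau v}^{-1}f_v$ on $L(v)$. This
is an involution.

The first pass stores the current state and the length written so far, and it
copies the appropriate word $\kappa$ from the table. At the end it replaces $v$
by $\tau v$ and hands this state and the length to the second pass.

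Suppose the second pass is at state $v$ with $j$ unread bits. By
Lemma~\ref{lem:code}, exactly one $(u,c,i)\in E(v)$ has
$i+|\kappa(u,c,i)|=j$ and has $\kappa(u,c,i)$ as a suffix of those bits. For
fixed $v$ and $j$, none of the candidate words is a suffix of another. The pass
therefore identifies the triple by reading backwards through a decision tree
stored in the table. It emits $c$ and continues with $u$ and $i$. There are at
most $2|V|(m+1)$ triples in all, and each word $\kappa$ has length at most $m$.
The bounds follow.
\end{proof}

\subsection{Application to area and dinv}

We recall the zeta map~\cite[Chapter~3]{Hag08}. For $r=0,1,\ldots$, scan
$h_1,\ldots,h_n$ and write $U$ for each entry $r$ and $D$ for each entry $r-1$.
Call the resulting word $B_r$. Then $\zeta(\pi)=B_0B_1\cdots$ defines a
bijection of $\D_n$ with
\[
 \area(\zeta(\pi))=\dinv(\pi),\qquad\bounce(\zeta(\pi))=\area(\pi).
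\]

\begin{lemma}[Zeta and its inverse]\label{lem:zeta}
Both $\zeta$ and $\zeta^{-1}$ are computable in logarithmic space.
\end{lemma}

\begin{proof}
For $\zeta$ this is clear from the definition; see also~\cite{BHLYa}. For the
inverse, regard $\pi$ as the contour word of a plane forest. The entries $h_i$
are the depths of its vertices, and the parent of an entry $r\ge1$ is the
nearest earlier entry $r-1$. Number the entries by increasing value, breaking
ties from left to right. Entry $j$ produces both the $j$th $U$ and the $j$th
$D$ of $\zeta(\pi)$. Its parent is therefore the number of $D$'s before the
$j$th $U$, with $0$ indicating a root, and siblings are ordered by their
numbers. The contour can be traversed by storing the current vertex and a
direction, and recomputing parents as needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
We build a layered automaton of length $2n$ with states $(u,d,\theta,X,Y)$,
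initially all zero. Here $u$ and $d$ count the letters $U$ and $D$ read so far,
and transitions must respect $d\le u\le n$. Before counting a $U$, the
automaton adds $u-d$ to $X$. Before counting a $D$, it tests whether
$d=\theta$. If so, it adds $n-u$ to $Y$ and sets $\theta:=u$. There are
$O(n^7)$ states.

Run it on $\zeta(\pi)$, and let $\alpha_r$ be the number of entries $h_i=r$.
Every nonempty block $B_r$ with $r\ge1$ begins with $D$. Just before that
letter,
\[
 d=\alpha_0+\cdots+\alpha_{r-2},\qquad u=\alpha_0+\cdots+\alpha_{r-1}.
\]
By induction, the test succeeds exactly at these first letters. The final
values are thus $\theta=n$, $X=\area(\zeta(\pi))=\dinv(\pi)$, and
\[
 Y=\sum_{r\ge1}(n-\alpha_0-\cdots-\alpha_{r-1})=\area(\pi).
\]
By Corollary~\ref{cor:sym}, exchanging $X$ and $Y$ in a final state preserves
$\nu$. Proposition~\ref{prop:passes} gives a two-pass involution $\Psi_n$
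exchanging area and bounce. Put $\Theta_n=\zeta^{-1}\Psi_n\zeta$.
Lemma~\ref{lem:zeta} and the closure of logspace maps under composition
prove~(i).

The numbers $\nu(v)$ are entries of products of at most $2n$ zero--one matrices
of polynomial dimension. They are therefore computable in logspace-uniform
$\mathrm{NC}^2$~\cite{Cook}. Fix the lexicographic order to break ties in
Lemma~\ref{lem:code}. The words $\kappa$ and the decision trees are then
obtained from the numbers $\nu(v)$ by iterated addition and comparison, in
logarithmic space. Logspace maps lie in uniform $\mathrm{NC}^2$, and maps in
that class are computable in space $O(\log^2n)$~\cite{Borodin,Cook}. This
proves~(ii).
\end{proof}

\section{Related work and open problems}\label{sec:related}

Removing the lowest row is the Garsia--Haglund recursion~\cite{GH02}, here with
an extra parameter $s$. The elementary proof in~\cite{BHLYc} and the bijection
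in~\cite{BHLYb} compare that recursion with the Garsia--Haiman sum over
partitions. Hawkes~\cite{Haw26a} compares Dyck paths with a symmetric signed
set of records. Our proof needs no auxiliary symmetric formula, because it
shows that the same set satisfies the transposed recursion.
Steingr\'imsson~\cite{Stein} proposes a different involution, based on Gaussian
elimination. The second series of Corollary~\ref{cor:sym} is a form of the
$q,t$-square polynomial of Loehr and Warrington~\cite{LW}.

When every particle is long and $a=0$, our generating function is Cavey's
formula for the sections of $\mathcal O(2)$ on the Hilbert scheme of points in
the plane~\cite{Cavey}. The row moves are of the kind familiar from the
principal subspaces of Feigin and Stoyanovsky~\cite{FS}.
Definition~\ref{def:auto} was suggested by restricting such sections to a line
and keeping track of the residual vanishing conditions, although the proofs use
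no geometry. Commuting a row past a column by local rules follows the pattern
of Fomin's growth diagrams~\cite{Fomin}. The iteration of $\psi$ is the
complementary bijection principle~\cite{Gordon}, a relative of the involution
principle~\cite{GM}. In our setting it stops after at most $n$ steps.

Converting equal counts into a bijection by ranking is classical~\cite{Wilf}.
Splitting a set according to the binary digits of its cardinality goes back at
least to Elias~\cite{Elias}. Theorem~\ref{thm:memory} uses this splitting at
every state to avoid storing a rank. Our account of the polynomial-time result
of~\cite{GLLL} follows its description in~\cite{Stein}.

\paragraph{Open problems.}
\begin{enumerate}[label=(\arabic*)]
\item Can $\Phi$ be modified to act on Dyck paths without signs? Setting $s=-1$
in our intermediate sets does not suffice: the generating function of $P_{1,1}$
then contains the term $-q^2t^2z^2$.
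\item Can the table be removed from Theorem~\ref{thm:memory}(i)? It would be
enough to compute the numbers $\nu(v)$ in logarithmic space.
\item Do commuting row and column recursions give sign-free bijections for
labelled or rational analogues of our configurations?
\end{enumerate}

\end{document}
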